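\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Cluster algebras with non-invertible coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cluster algebras of geometric type whose coefficients need not be
invertible. We show that an exchange matrix is of finite type if and only if
all of its cluster algebras are noetherian, and we prove similar statements
for normality and factoriality. For rank two and infinite type we determine,
for arbitrary coefficients, which cluster algebras are noetherian, which are
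factorial, and which are polynomial rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm


\section{Introduction and main results}

\subsection{Introduction}
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS} asked which cluster algebras are
factorial and which are polynomial rings. In their setting any subset of the
coefficients may be left non-invertible. For the second question this is
unavoidable, since a polynomial ring has only constant units.

Most general results assume that all coefficients are invertible. Under this
assumption acyclic cluster algebras are finitely generated and equal to their
upper cluster algebras \cite{BFZ,M}, and their class groups are known
\cite{GELS}. We show that without it, finite generation and normality hold
for all coefficients only in finite type. They fail for every matrix of
infinite type, acyclic or not. The proof reduces to rank two, where we answer
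both questions for every matrix of infinite type and all coefficients.

\subsection{Definitions}
We work over $\C$. Let $B \in M_{m,n}(\Z)$ have skew-symmetrizable principal
part $B^\circ$, and let $((x_1,\ldots,x_m),B)$ be a seed. The
\emph{coefficients} are $x_{n+1},\ldots,x_m$. We fix a set $T$ of
coefficients, and let $L$ be the ring obtained from $\C[x_{n+1},\ldots,x_m]$
by inverting the coefficients outside $T$. The \emph{cluster algebra} $\cA$ is
the $L$-algebra generated by all cluster variables. By the Laurent phenomenon
it lies in the \emph{upper cluster algebra}
$$
\cU := \bigcap_{(y_1,\ldots,y_n)} L[y_1^{\pm1},\ldots,y_n^{\pm1}],
$$
where the intersection runs over all clusters. The ring $\cU$ is normal.
A \emph{choice of coefficients} for $B^\circ$ is a choice of $m$, of the last
$m-n$ rows of $B$, and of $T$. Zero rows are allowed; they only adjoin a
variable.

\subsection{Cluster algebras of rank two}\label{ranktwo}
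Let $n=2$, $b := |b_{12}|$ and $c := |b_{21}|$, and assume $bc \ge 4$. Put
$b_k := b$ for odd $k$ and $b_k := c$ for even $k$. The cluster variables form
a sequence $(z_k)_{k \in \Z}$ with exchange relations
\begin{equation}\tag{$R_k$}
z_{k-1}z_{k+1} = u_k z_k^{b_k} + v_k,
\end{equation}
where $u_k$ and $v_k$ are coprime monomials in the coefficients. For a
coefficient $t$ let $e_k = e_k(t)$ be the exponent of $t$ in $v_k/u_k$. The
pair $(e_1,e_2) \in \Z^2$ is, up to signs and order, the row of $B$ belonging
to $t$. Matrix mutation becomes
\begin{equation}\label{rec}
e_{k-1} + e_{k+1} = b_{k+1}\max(e_k,0).
\end{equation}
We call $t$ \emph{imaginary} if $e_k(t) > 0$ for all $k$. Let
$$
S := \{ k \in \Z \mid e_k(t) < 0 \text{ for some } t \in T \}.
$$
This set is finite, see Lemma~\ref{rows}. We call it \emph{narrow} if it is
contained in $\{l,\ldots,l+3\}$ for some $l$, or in $\{l,\ldots,l+4\}$ for
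some $l$ with $b_{l+1}=1$.

\subsection{Main results}

\begin{Thm}\label{Main1}
For a skew-symmetrizable matrix $B^\circ$ the following are equivalent:
\begin{itemize}
\item[(i)] $B^\circ$ is of finite type.
\item[(ii)] $\cA$ is noetherian for every choice of coefficients.
\item[(iii)] $\cA$ is normal for every choice such that $B$ has rank $n$.
\item[(iv)] $\cA = \cU$ for every choice such that $B$ has rank $n$.
\item[(v)] $\cA$ is factorial for every choice such that the rows of $B$
generate $\Z^n$.
\end{itemize}
In infinite type, {\rm (ii)} fails for a choice with $|T| \le 3$, and
{\rm (iii)--(v)} fail for a choice with $|T| \le 4$.
\end{Thm}

In the next three theorems we assume $n=2$ and $bc \ge 4$.

\begin{Thm}\label{Main2}
The algebra $\cA$ is noetherian if and only if no $t \in T$ is imaginary.
In this case $\cA$ is finitely generated, and its normalization is $\cU$.
\end{Thm}

\begin{Thm}\label{Main3}
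We have $\cA = \cU$ if and only if no $t \in T$ is imaginary and $S$ is
narrow. The algebra $\cA$ is factorial if and only if, in addition, the
entries of each column of $B$ have greatest common divisor $1$.
\end{Thm}

Call $(R_k)$ \emph{linear} if one of the monomials $u_kz_k^{b_k}$ and $v_k$ is
a single variable.

\begin{Thm}\label{Main4}
The algebra $\cA$ is a polynomial ring if and only if no coefficient is
inverted and there is some $k$ such that $(R_k)$ and $(R_{k+1})$ are linear
and $v_k$ and $v_{k+1}$ are coprime.
\end{Thm}

No grading is assumed in Theorem~\ref{Main4}.

\subsection{Related work and limitations}
Bucher, Machacek and Shapiro \cite{BMS} showed that the equality $\cA=\cU$ can
depend on $T$, and gave a sufficient condition for it. Non-invertible
coefficients are also discussed in \cite{GELS}. Families of polynomial cluster
algebras appear in \cite[Section~7]{GLS} and \cite{GY}. The standard
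non-noetherian example is the Markov cluster algebra, see \cite{M}. Our main
tool in rank two is the greedy basis of Lee, Li and Zelevinsky \cite{LLZ}.
The idea of testing a basis along a coefficient in a seed adapted to that
coefficient comes from \cite[Section~9]{GHKK}.

Our results fall short of a full answer to the questions of \cite{GLS}.
For $n \ge 3$ and infinite type we do not decide whether an individual choice
of coefficients gives a factorial algebra. We classify polynomial cluster
algebras only in the setting of Section~\ref{ranktwo}.


\section{Non-invertible coefficients}

Let $\tau$ be the product of the elements of $T$.

\begin{Lem}\label{order}
For each coefficient $t$, the order $\ord_t$ of vanishing along $t=0$ does not
depend on the cluster in which it is computed. Hence $\cU[\tau^{-1}]$ is the
upper cluster algebra with all coefficients inverted,
$$
\cU = \{ f \in \cU[\tau^{-1}] \mid \ord_t(f) \ge 0 \text{ for all } t \in T\},
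$$
and every $t \in T$ is prime in $\cU$.
\end{Lem}

\begin{proof}
The Laurent polynomial rings of two adjacent clusters, taken over
$\C[x_{n+1},\ldots,x_m]$, become equal after inverting the exchange
polynomial. This polynomial is not divisible by $t$. So both rings have the
same localization at $(t)$. The remaining claims follow.
\end{proof}

\begin{Lem}\label{basis}
Let $\Theta \subset \cU$ be an $L[\tau^{-1}]$-basis of $\cU[\tau^{-1}]$.
Assume that for each $t \in T$ the residue classes of its elements in
$\cU/t\cU$ are linearly independent over $L/tL$. Then $\Theta$ is an $L$-basis
of $\cU$.
\end{Lem}

\begin{proof}
Write $f \in \cU$ as $\sum f_\theta\theta$. If $d := -\min \ord_t(f_\theta)$
is positive for some $t \in T$, then reducing $t^df$ modulo $t$ gives a
non-trivial linear relation.
\end{proof}

\begin{Lem}\label{nagata}
Assume that $B$ has rank $n$, that each column of $B$ has greatest common
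divisor $1$, and that $\cU$ is noetherian. Then $\cU$ is factorial.
\end{Lem}

\begin{proof}
Under the first two assumptions $\cU[\tau^{-1}]$ is factorial \cite{CKQ}.
Since $\tau$ is a product of primes, Nagata's criterion applies.
\end{proof}


\section{A basis in rank two}\label{Sec3}

In Sections~\ref{Sec3}--\ref{Sec6} we work in the setting of
Section~\ref{ranktwo}. We may shift or reverse the indices $k$, interchanging
$b$ and $c$ when necessary.

\subsection{Roots}
Consider the recursions $f_{k-1}+f_{k+1} = b_kf_k$ and
$f_{k-1}+f_{k+1} = b_{k+1}f_k$. A positive rescaling turns each of them into
$f_{k-1}+f_{k+1} = \sqrt{bc}\,f_k$. Since $\sqrt{bc} \ge 2$, we get:
\begin{itemize}
\item[(P)] A solution with $f_j=0$ and $f_{j+1}=1$ has $f_k>0$ for all $k>j$.
\end{itemize}
Define $\rho_k \in \Z^2$ by $\rho_2 = (0,-1)$, $\rho_3 = (1,0)$ and
$\rho_{k-1}+\rho_{k+1} = b_k\rho_k$. By (P),
\begin{equation}\label{det}
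\det(\rho_j,\rho_k) > 0 \quad\text{for } j<k.
\end{equation}
The denominator vector of $z_k$ with respect to $(z_1,z_2)$ is $d_k = \rho_k$
for $k \ge 3$ and $d_k = -\rho_{k+2}$ for $k \le 0$. For example,
$$
d_{-1} = (1,c),\quad d_0 = (0,1),\quad d_3 = (1,0),\quad d_4 = (b,1).
$$
These vectors are the positive real roots of a root system of rank two, see
\cite{SZ}. The \emph{slope} of a non-zero $a \in \N^2$ is
$a_2/a_1 \in [0,\infty]$. Such an $a$ is an \emph{imaginary root} if
$$
Q(a) := ca_1^2 - bca_1a_2 + ba_2^2 \le 0,
$$
that is, if its slope lies between the zeros $\lambda_- \le \lambda_+$ of
$Q(1,\lambda)$. The slope of $d_k$ is less than $\lambda_-$ for $k \ge 3$.
For $k \le 0$ it is greater than $\lambda_+$ and strictly increasing in $k$.
The Coxeter transformation $C$ is the linear map with
$C\rho_k = \rho_{k-2}$. It permutes the imaginary roots. Finally, we put
$$
\psi(a) := (-a_1,\,ca_1-a_2).
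$$
Then $\psi(\rho_1) = (1,0)$ and $\psi(\rho_2) = (0,1)$.

\begin{Lem}\label{rows}
Let $t$ be a coefficient which is not imaginary.
\begin{itemize}
\item[(i)] There is some $j$ with $e_j,e_{j+1} \le 0$ and $e_k \ge 0$ for all
other $k$.
\item[(ii)] If $e_i<0$ and $|k-i| \ge 2$, then $e_k>0$.
\item[(iii)] Suppose that $e_k \ge 0$ for all $k \ge N$. For $i<N$ let $D_i$
be the denominator vector of $z_i$ with respect to $(z_N,z_{N+1})$. Then
$$
(e_N,e_{N+1}) = \sum_{i<N} \max(-e_i,0)\,D_i.
$$
\end{itemize}
\end{Lem}

\begin{proof}
If $e_k \le 0$, then $e_{k-1} = -e_{k+1}$. So there is some $j$ with
$e_j = -\alpha$ and $e_{j+1} = -\beta$, where $\alpha,\beta \ge 0$. Let
$s^{(i)}$ be the solution of $s_{k-1}+s_{k+1} = b_{k+1}s_k$ with $s_{i+1}=0$
and $s_{i+2}=1$. By \eqref{rec}, (P) and induction,
$$
e_k = \alpha s_k^{(j)} + \beta s_k^{(j+1)} \quad\text{for } k \ge j+1.
$$
Together with the reversed statement this proves (i) and (ii). Comparing the
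terms with indices $i+1$ and $i+2$ gives $s^{(i-1)}+s^{(i+1)} = b_is^{(i)}$.
Hence $D_i = (s^{(i)}_N,s^{(i)}_{N+1})$, since both sides satisfy the same
recursion in $i$ and agree for $i=N-1,N-2$. This proves (iii).
\end{proof}

\subsection{The greedy basis}
We recall the results which we need.

\begin{Thm}[{\cite[Theorem~1.7, Proposition~4.1]{LLZ}, \cite[Section~3]{SZ}}]
\label{greedy}
Without coefficients, $\cA = \cU$ has a basis which contains the cluster
monomials and has the following properties for every $k$. Its elements are
parametrized by $a \in \Z^2$, and they have the form
$$
z_k^{-a_1}z_{k+1}^{-a_2}\sum_{i,j \ge 0}\gamma(i,j)\,
z_k^{b_ki}z_{k+1}^{b_{k+1}j}, \qquad \gamma(0,0)=1.
$$
\begin{itemize}
\item[(i)] If $a_1 \le 0$ or $a_2 \le 0$, the element is a cluster monomial in
$z_{k-1},\ldots,z_{k+2}$.
\item[(ii)] If $a \in \N^2$, then $\gamma(a_2,0) = \gamma(0,a_1) = 1$.
\item[(iii)] Suppose that the element is a cluster variable other than
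$z_k,z_{k+1}$, or that $k$ is odd and $a$ is an imaginary root. Then the
support of $\gamma$ lies in the triangle with vertices $(0,0)$, $(a_2,0)$ and
$(0,a_1)$.
\end{itemize}
\end{Thm}

We now put in coefficients. Let $Y_k := u_kz_k^{b_k}/v_k$. Adjoin $bc$-th
roots of the coefficients. By \eqref{rec}, the elements
$z_k(u_k/v_k)^{1/b_k}$ satisfy the exchange relations without coefficients.
Substitute them into a basis element of Theorem~\ref{greedy}, and multiply by
the monomial in the coefficients which makes all $\ord_t$ zero. The resulting
element $\theta$ has, in each cluster, an expansion
\begin{equation}\label{theta}
\theta = \prod_t t^{\mu_t} \cdot z_k^{-a_1}z_{k+1}^{-a_2}
\sum_{i,j}\gamma(i,j)\,Y_k^iY_{k+1}^j,
\end{equation}
where
$$
\mu_t = \max\{ e_k(t)\,i + e_{k+1}(t)\,j \mid \gamma(i,j) \ne 0 \}.
$$
Thus $\theta \in \cU$. A term of \eqref{theta} is free of $t$ exactly when
$(i,j)$ attains this maximum. Let $\Theta$ be the set of all these elements.
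It contains the monomials in each cluster $(z_k,z_{k+1})$. It is an
$L[\tau^{-1}]$-basis of $\cU[\tau^{-1}]$, because adjoining the roots gives a
free extension of $L[\tau^{-1}]$ with a basis containing $1$.

\begin{Prop}\label{Lbasis}
If no $t \in T$ is imaginary, then $\Theta$ is an $L$-basis of $\cU$.
\end{Prop}

\begin{proof}
Given $t \in T$, choose $k$ with $e_k(t),e_{k+1}(t) \le 0$. Then $\mu_t=0$, so
the lowest term of \eqref{theta} survives modulo $t$. Different elements of
$\Theta$ have different vectors $a$. Hence they are linearly independent
modulo $t$, and Lemma~\ref{basis} applies.
\end{proof}


\section{Noetherian cluster algebras of rank two}

The three propositions of this section prove Theorem~\ref{Main2}.

\begin{Prop}\label{imaginary}
If some $t \in T$ is imaginary, then $\cA$ is not noetherian and
$\cA \ne \cU$.
\end{Prop}

\begin{proof}
Let $\pi\colon L[z_1^{\pm1},z_2^{\pm1}] \to \C[z_1^{\pm1},z_2^{\pm1}]$ send
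$t$ to $0$ and all other coefficients to $1$. Then $\pi(u_k)=1$ and
$\pi(v_k)=0$ for all $k$. By $(R_k)$, the element $\pi(z_k)$ is the Laurent
monomial with exponent $\psi(\rho_k)$. So $\pi(\cA)$ is the monoid algebra of
$\psi(\Gamma)$, where $\Gamma$ is the monoid generated by all $\rho_k$. By
\eqref{det}, no $\rho_k$ is a sum of vectors $\rho_j$ with $j<k$. Thus
$\Gamma$ is not finitely generated, and its monoid algebra is not noetherian
\cite[Theorem~7.7]{G}. Hence $\cA$ is not noetherian.

Let $\theta \in \Theta$ belong to an imaginary root $a$ in the cluster
$(z_1,z_2)$. By Theorem~\ref{greedy}, the maximum $\mu_t$ is attained at
$(a_2,0)$ or at $(0,a_1)$. Reversing the indices if necessary, we assume the
latter. Then $\pi(\theta)$ contains the monomial with exponent $\psi(a)$. The
linear form $a \mapsto \lambda_-a_1-a_2$ is positive on every $\rho_k$ and
non-positive on imaginary roots. So $a \notin \Gamma$, and
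$\theta \notin \cA$.
\end{proof}

\begin{Prop}\label{fg}
Assume that no $t \in T$ is imaginary. Choose $l$ and $r$ with $r-l \ge 3$ and
$l<k<r$ for all $k \in S$. Then $\cA$ is a finitely generated module over
$\cA' := L[z_l,\ldots,z_r]$.
\end{Prop}

\begin{proof}
The rings $\cA'$ and $\cA$ have the same field of fractions, and the
normalization of $\cA'$ is finite over $\cA'$. So it suffices to show that
$\cA$ is integral over $\cA'$. Let $\nu$ be any valuation of this field which
is non-negative on $\cA'$. We show that $\nu(z_k) \ge 0$ for $k \ge r$. The
case $k \le l$ is symmetric.

Suppose that $\nu(z_N) \ge 0 > \nu(z_{N+1})$ for some $N \ge r$. We may assume
that $N$ is odd. Consider the expansion \eqref{theta} of $z_l$ in the cluster
$(z_N,z_{N+1})$, so that $a = D_l$. The slope of $D_i$ increases with $i$.
Hence Lemma~\ref{rows}(iii) gives
$$
e_N(t)\,a_2 \le e_{N+1}(t)\,a_1 \quad\text{for all } t \in T.
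$$
By Theorem~\ref{greedy}(iii), the term with $(i,j) = (0,a_1)$ is therefore a
unit of $L$ times $z_N^{-a_1}z_{N+1}^{ca_1-a_2}$. Every other term has
$i \ge 0$, $j<a_1$ and a factor from $L$, so it has strictly larger valuation.
Since $l<N-2$ and $D_{N-2}$ has slope $c$, we have $ca_1-a_2>0$. Thus
$$
\nu(z_l) = -a_1\nu(z_N) + (ca_1-a_2)\nu(z_{N+1}) < 0,
$$
a contradiction.
\end{proof}

\begin{Prop}\label{normalization}
If no $t \in T$ is imaginary, then $\cU$ is the normalization of $\cA$.
\end{Prop}

\begin{proof}
The normalization $\widetilde{\cA}$ lies in $\cU$, and it is finite over $\cA$
by Proposition~\ref{fg}. Let $P$ be the intersection of $\cA$ with a prime
ideal of $\widetilde{\cA}$ of height one. Then $\cA/P$ has transcendence
degree $m-1$. It suffices to find some $k$ with $z_k,z_{k+1} \notin P$, since
then $\cU \subseteq \cA_P$, and $\widetilde{\cA}$ is the intersection of its
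localizations at height one.

Suppose there is no such $k$. If $z_k \notin P$, then $z_{k-1} \in P$, and so
$u_kz_k^{b_k}+v_k \in P$. Hence, modulo $P$, the element $z_k$ is algebraic
over the coefficients unless $e_k(t)<0$ for some $t \in T \cap P$. By
Lemma~\ref{rows}(i), each such $t$ accounts for at most one index $k$ with
$z_k \notin P$. The transcendence degree of $\cA/P$ is therefore at most
$$
(m-2-|T \cap P|) + |T \cap P| = m-2,
$$
a contradiction.
\end{proof}


\section{Factorial cluster algebras of rank two}

\begin{Prop}\label{narrow}
Assume that no $t \in T$ is imaginary.
\begin{itemize}
\item[(i)] If $S \subseteq \{0,\ldots,3\}$, then $\cA=\cU$, and this
$L$-algebra is generated by $z_0,\ldots,z_3$ with defining relations $(R_1)$
and $(R_2)$.
\item[(ii)] If $S \subseteq \{0,\ldots,4\}$ and $b=1$, then
$\cA = \cU = L[z_0,\ldots,z_4]$.
\end{itemize}
\end{Prop}

\begin{proof}
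Write $\theta[a]$ for the element of $\Theta$ with vector $a$ in the cluster
$(z_1,z_2)$. By Proposition~\ref{Lbasis} it suffices to express each
$\theta[a]$ in the given generators. By Theorem~\ref{greedy}(i) we may assume
$a_1,a_2>0$, and we use induction on $a_1+a_2$. In case (ii) we have
$d_4 = (1,1)$, so $\theta[a] = z_3^{a_1-a_2}z_4^{a_2}$ if $a_1 \ge a_2$. There
we may assume $a_1<a_2$. Put
$$
M := z_3^{a_1}z_0^{a_2} \ \text{ in case (i)}, \qquad
M := z_4^{a_1}z_0^{a_2-a_1} \ \text{ in case (ii)}.
$$
Then $M$ has an expansion of the form \eqref{theta} with the same vector $a$.
Its support contains $(0,0)$, $(a_2,0)$ and $(0,a_1)$, and it lies in the
rectangle $[0,a_2] \times [0,a_1]$. In case (ii) it also satisfies
$i+j \le a_2$.

We claim that for $t \in T$ the maximum $\mu_t(M)$ is attained at one of these
three points. This is clear unless $e_1,e_2>0$. By Lemma~\ref{rows}, the
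latter cannot happen in case (i), and in case (ii) it forces $e_3 \le 0$. Then
\eqref{rec} gives $e_1 = e_2-e_3 \ge e_2$, so the maximum is attained at
$(a_2,0)$.

The three points lie in the support of $\theta[a]$, hence
$\mu_t(M) \le \mu_t(\theta[a])$. Write $M = \sum f_{a'}\theta[a']$ with
$f_{a'} \in L$. Comparing lowest terms shows that only vectors $a' \le a$
occur, and that
$$
f_a = \prod_t t^{\mu_t(M)-\mu_t(\theta[a])}.
$$
So $f_a$ is a unit of $L$, and the induction is complete.

In case (i), the relations $(R_1)$ and $(R_2)$ reduce every monomial in
$z_0,\ldots,z_3$ to an $L$-linear combination of monomials divisible by
neither $z_0z_2$ nor $z_1z_3$. These have distinct denominator vectors, so
they are linearly independent. Thus there are no further relations.
\end{proof}

\begin{Lem}\label{stratum}
Assume that no $t \in T$ is imaginary, $\min S = 0$ and $r := \max S \ge 4$.
Choose $N = 2h+1 > r+2$, put $\Phi := \psi C^h$, and let
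$$
\pi\colon \cU \to (L/(T))[z_N^{\pm1},z_{N+1}^{\pm1}]
$$
be the map which sets all $t \in T$ to zero.
\begin{itemize}
\item[(i)] We have $\pi(z_k)=0$ for $0<k<r$.
\item[(ii)] For all other $k$, the element $\pi(z_k)$ is a unit times the
monomial with exponent $\Phi(d_k)$.
\item[(iii)] For each imaginary root $\delta$, the monomial with exponent
$\Phi(\delta)$ lies in $\pi(\cU)$.
\end{itemize}
Here ``unit'' means a unit of $L/(T)$.
\end{Lem}

\begin{proof}
Let $\sigma_k$ be the slope of $D_k$. For $t \in T$ with non-zero row, the
vector $(e_N(t),e_{N+1}(t))$ has positive entries. Let $\sigma(t)$ be its
slope. By Lemma~\ref{rows} we have $\sigma(t) \ge \sigma_0 > \lambda_+$.
Choose $t',t'' \in T$ with $e_0(t')<0$ and $e_r(t'')<0$. The same lemma gives
$\sigma(t')<\sigma_1$ and $\sigma(t'')>\sigma_{r-1}$.

Let $\theta \in \Theta$ be as in Theorem~\ref{greedy}(iii), with vector $a$ of
slope $\sigma$ in the cluster $(z_N,z_{N+1})$. If $\sigma<\sigma(t)$, then the
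only term of $\theta$ free of $t$ is the one at $(0,a_1)$. If
$\sigma>\sigma(t)$, it is the one at $(a_2,0)$. If $\sigma = \sigma(t)$, both
terms are free of $t$. The term at $(0,a_1)$ has exponent $\psi(a)$.

For $0<k<r$ we have $\sigma(t')<\sigma_k<\sigma(t'')$, which proves (i). If
$\sigma \le \sigma_0$, then exactly the term at $(0,a_1)$ survives under
$\pi$. Taking $a = C^h\delta$ proves (iii), and taking $a = D_k = C^hd_k$
proves (ii) for $k \le 0$.

For $k>r$ the element $\pi(u_k)$ is a unit, and $\pi(v_k)=0$ by
Lemma~\ref{rows}(ii). So $(R_k)$ shows that for $k \ge r$ the element
$\pi(z_k)$ is a unit times the monomial with exponent
$\psi(\rho_{k-2h}) = \Phi(d_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
For the first claim, by Propositions~\ref{imaginary} and \ref{narrow}, it
remains to show that $\cA \ne \cU$ if no $t \in T$ is imaginary and $S$ is not
narrow. We may assume $\min S = 0$. Then $r := \max S \ge 4$, and $r \ge 5$ if
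$b=1$. Consider the imaginary root
$$
\delta :=
\begin{cases}
(1,1) & \text{if $b,c \ge 2$},\\
(2,1) & \text{if $c=1$},\\
(1,2) & \text{if $b=1$}.
\end{cases}
$$
Any expression of $\delta$ as a sum of positive real roots uses $d_3 = (1,0)$
or, in the last case, $d_3$ or $d_4 = (1,1)$. So $\delta$ is not a sum of
vectors $d_k$ with $k \le 0$ or $k \ge r$. As $\Phi$ is invertible,
Lemma~\ref{stratum} gives $\pi(\cA) \ne \pi(\cU)$.

If $\cA$ is factorial, then $\cA=\cU$ by \cite[Corollary~1.5]{GLS}, and the
condition on the columns holds by \cite[Proposition~6.3]{GLS}. The converse
follows from Theorem~\ref{Main2} and Lemma~\ref{nagata}.
\end{proof}


\section{Polynomial rings}\label{Sec6}

This section contains the proof of Theorem~\ref{Main4}.

\subsection{Sufficiency}
Assume that the condition holds with $k=1$. No coefficient has $e_1,e_2>0$.
Hence none is imaginary, and $S \subseteq \{0,\ldots,3\}$ by
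Lemma~\ref{rows}(ii). We use the presentation in
Proposition~\ref{narrow}(i). Since $b$ and $c$ are not both $1$, we may assume
by symmetry that $v_2 = t$ is a variable. It occurs in neither $v_1$ nor
$u_2$.

If $u_1z_1^b = z_1$, we eliminate $z_1 = z_0z_2-v_1$ and then
$t = z_1z_3-u_2z_2^c$. No relation remains.

Otherwise $v_1 = s$ is a variable, and we eliminate $s = z_0z_2-u_1z_1^b$. Let
$w$ be obtained from $u_2$ by substituting $z_0z_2$ for $s$. Then $w$ does not
involve $t$ or $z_3$, and $u_2 = w+z_1f$ for a polynomial $f$ not involving
$z_3$. We replace the coordinate $z_3$ by $z_3' := z_3-fz_2^c$. The remaining
relation becomes $t = z_1z_3'-wz_2^c$, and it eliminates $t$.

\subsection{Necessity}
We use a standard consequence of Smith theory.

\begin{Lem}\label{smith}
Let $F$ be the fixed locus of an algebraic automorphism of $\C^m$ whose order
is a power of a prime $\ell$. Then $F$ is connected, and every invertible
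regular function on $F$ is constant.
\end{Lem}

\begin{proof}
The variety $F$ is smooth, and it has the mod $\ell$ homology of a point
\cite[Chapter~III]{B}. Its integral homology is finitely generated, so
$H^1(F,\mathbb{Q})=0$. A non-constant unit $f$ would give a non-zero class
$df/f$.
\end{proof}

Assume that $X := \Spec\cA$ is an affine space. Then no coefficient is
inverted. By Theorem~\ref{Main3} no coefficient is imaginary and $S$ is
narrow. We distinguish three cases.

\emph{Case 1: $S$ is not contained in four consecutive integers.}
We may assume $\min S = 0$, $\max S = 4$ and $b=1$. As $c \ge 4$, there is a
$c$-th root of unity $\zeta$ of prime power order at least $3$. The algebra
$\cA = L[z_0,\ldots,z_4]$ has an automorphism which multiplies $z_2$ by
$\zeta$, multiplies $z_0$ and $z_4$ by $\zeta^{-1}$, and fixes $z_1$, $z_3$
and $L$. Since $X$ is smooth and the fixed locus is connected, the
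multiplicity of the eigenvalue $\zeta^{-1}$ on the cotangent space is the same
at all fixed points.

By Lemma~\ref{stratum}, $X$ contains the coordinate plane of $z_0$ and $z_4$.
At its origin the multiplicity is at least $2$. On the other hand,
Proposition~\ref{narrow}(i) applies to $\cA[\tau^{-1}]$. So there is a fixed
point with all coefficients equal to $1$, $z_0=z_2=0$ and $z_1=z_3=-1$. Its
cotangent space is spanned by the differentials of $z_0,\ldots,z_3$ and of the
coefficients. There the multiplicity is at most $1$. Thus Case~1 does not
occur.

\emph{Case 2: $S \subseteq \{0,\ldots,3\}$ after a shift, and no $v_k$ is
$1$.}
The monomials $v_1$ and $v_2$ are coprime by Lemma~\ref{rows}. The variety $X$
is defined by $(R_1)$ and $(R_2)$ in $\C^{m+2}$ and contains the origin. As it
is smooth there, both relations have a non-zero linear part. This is the
required condition.

\emph{Case 3: some $v_k$ is $1$.}
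Choose such a $k$ with $b_k$ minimal, and shift so that $k=1$. By
Lemma~\ref{rows}(ii) we have $S \subseteq \{0,1,2\}$. So $X$ is defined by
$$
z_0z_2 = u_1z_1^b+1, \qquad z_1z_3 = u_2z_2^c+v_2.
$$
Suppose $b \ge 2$. Multiply $z_1$ and $z_3$ by $\zeta$ and $\zeta^{-1}$, where
$\zeta$ has prime order dividing $b$. The fixed locus is given by $z_1=z_3=0$,
$z_0z_2=1$ and $u_2z_2^c+v_2=0$. By the choice of $k$ we have $c \ge 2$ or
$v_2 \ne 1$. In either case $z_2$ is a non-constant unit on this locus,
contradicting Lemma~\ref{smith}.

So $b=1$ and $c \ge 4$. Multiply $z_2$ and $z_0$ by $\zeta$ and $\zeta^{-1}$,
where $\zeta$ now has prime order dividing $c$. The fixed locus is given by
$z_0=z_2=0$, $u_1z_1=-1$ and $z_1z_3=v_2$. The unit $z_1$ must be constant on
it, hence $u_1=1$. Thus $(R_1)$ is linear, \eqref{rec} gives $v_0=u_2$ and
$u_0=v_2$, and $X$ is the hypersurface
$$
(z_0z_2-1)z_3 = u_2z_2^c+v_2.
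$$
If $v_2$ or $u_2$ is a variable, the required condition holds with $k=1$ or
$k=0$. We exclude the other possibilities.

If $u_2$ and $v_2$ both have degree at least $2$, then $X$ is singular at the
point where $z_0=z_2=1$ and all other coordinates vanish. If $u_2=v_2=1$, then
a column of $B$ is divisible by $c$, contradicting Theorem~\ref{Main3}. By the
symmetry $k \mapsto 2-k$ we are left with $u_2=1$ and $\deg v_2 \ge 2$. Then
there is a diagonal automorphism of prime order which moves only variables
occurring in $v_2$ and fixes $v_2$. On its fixed locus $v_2$ vanishes. So this
locus is the product of an affine space with the surface
$(z_0z_2-1)z_3 = z_2^c$. On that surface $z_0z_2-1$ is a non-constant unit,
contradicting Lemma~\ref{smith}. This proves Theorem~\ref{Main4}.


\section{Cluster algebras of arbitrary rank}

We now prove Theorem~\ref{Main1}. Put $\widehat{y}_k := \prod_i x_i^{b_{ik}}$.
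By the separation formula \cite[Corollary~6.3]{FZ4}, a cluster monomial in the
mutable variables equals
\begin{equation}\label{sep}
x_1^{g_1} \cdots x_n^{g_n}\,F(\widehat{y}_1,\ldots,\widehat{y}_n)
\end{equation}
times the monomial in the coefficients which makes all $\ord_t$ zero. Here $g$
is its $g$-vector and $F$ its $F$-polynomial. The polynomial $F$ has
non-negative coefficients and constant term $1$, and different cluster
monomials have different $g$-vectors \cite{GHKK}.

\subsection{Finite type}
Assume (i). Then (ii) is clear. Suppose that $B$ has rank $n$. We use two
known consequences of the completeness of $g$-vector fans in finite type.
First, the cluster monomials in the mutable variables form an
$L[\tau^{-1}]$-basis of $\cU[\tau^{-1}]$, see \cite{GHKK,Q}. Second, any given
coefficient row becomes non-negative after a suitable sequence of mutations,
see \cite{R}.

Let $t \in T$, and work in a seed where the row of $t$ is non-negative. Then
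the constant term of $F$ in \eqref{sep} gives a term free of $t$. Consider the
products of cluster monomials with monomials of $L$ not involving $t$. Their
distinguished terms have pairwise different exponents in $\Z^m$. Every other
exponent of such a product arises by adding columns of $B$, and these columns
are linearly independent. So the products are linearly independent modulo $t$.
By Lemma~\ref{basis}, the cluster monomials span $\cU$ over $L$. This proves
(iv), and hence (iii). Statement (v) follows from Lemma~\ref{nagata}.

\subsection{Retraction to rank two}
We need the following facts, valid for every skew-symmetrizable matrix. The
$F$-polynomial of a cluster variable $z$ does not involve its $k$th variable
if and only if $z$ and $x_k$ lie in a common cluster \cite{FG}. Cluster
variables which pairwise lie in common clusters all lie in one cluster, and
the seeds containing a given set of cluster variables form a connected
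subgraph of the exchange graph \cite{CL}.

\begin{Prop}\label{retract}
Let $n \ge 3$. Suppose that $T$ contains coefficients $s_+$ and $s_-$ with
rows $\pm(0,0,1,\ldots,1)$. Let $\cA_0$ be the cluster algebra of rank two
obtained by deleting $s_\pm$ and treating $x_3,\ldots,x_n$ as non-invertible
coefficients. Then $\cA$ has an $\N$-grading with degree zero part $\cA_0$.
In particular, if $\cA$ is noetherian or normal, then so is $\cA_0$.
\end{Prop}

\begin{proof}
Give $s_\pm$ degree $1$, and all other initial variables degree $0$. Each
$\widehat{y}_k$ has degree $0$. By \eqref{sep}, a cluster variable $z$ is
homogeneous, and its degree is the exponent of $s_-$ in the normalizing
monomial. This is the total degree of $F$ in its last $n-2$ variables. By the
facts above, it vanishes exactly if $z$ belongs to a seed obtained by mutating
at $1$ and $2$ only. This proves the first claim.

It follows that $\cA_0$ is a quotient of $\cA$, and that it is the
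intersection of $\cA$ with the field of fractions of $\cA_0$. This gives the
last claim.
\end{proof}

\subsection{Infinite type}
Assume that (i) fails. By \cite[Theorem~1.8]{FZ2}, after mutating and
renumbering we have $|b_{12}b_{21}| \ge 4$. Coefficient rows may be prescribed
in any seed, so we work in this one. We add invertible coefficients whose rows
form the identity matrix. Then the rows of $B$ generate $\Z^n$, and this
property is preserved by mutation. If $n \ge 3$, we also add $s_\pm$ as in
Proposition~\ref{retract}. If $n=2$, we put $\cA_0 := \cA$.

First add one more non-invertible coefficient $t$ with $(e_1,e_2) = (b,2)$.
We have $Q(b,2) = b(4-bc) \le 0$. As long as the entries are positive,
\eqref{rec} acts by reflections preserving $Q$. A vector with $Q \le 0$ and
one positive entry has two positive entries. So $t$ is imaginary. By
Theorem~\ref{Main2} the algebra $\cA_0$ is not noetherian, and neither is
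$\cA$. Thus (ii) fails.

Instead of $t$, add two non-invertible coefficients $t'$ and $t''$ with
$$
(e_0(t'),e_1(t')) = (-1,0), \qquad (e_5(t''),e_6(t'')) = (-1,0).
$$
Invert all other coefficients of $\cA_0$. The result is a cluster algebra of
rank two with $T = \{t',t''\}$, in which neither element of $T$ is imaginary
and $S = \{0,5\}$. By Theorems~\ref{Main2} and \ref{Main3} it is not normal.
Hence $\cA_0$ and $\cA$ are not normal, and (iii), (iv) and (v) fail. This
completes the proof of Theorem~\ref{Main1}.


\section{Examples}

In all examples $b=c=2$, and no coefficient is inverted.

\subsection{}
For the relations $z_{k-1}z_{k+1} = z_k^2+t$ the coefficient $t$ is imaginary.
This acyclic cluster algebra is not noetherian.

\subsection{}
For $z_0z_2 = z_1^2+t^2$ and $z_1z_3 = z_2^2+st$ we have $S = \{0,4\}$. The
cluster algebra is finitely generated but not normal. The element
$$
\frac{z_0z_3-z_1z_2}{t} = \frac{sz_1^2+tz_2^2+st^2}{z_1z_2}
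$$
is integral over $\cA$ and does not belong to it.

\subsection{}
For $z_0z_2 = z_1^2+s$ and $z_1z_3 = z_2^2+t$ we have $S = \{0,3\}$, and we
recover a polynomial ring from \cite[Proposition~7.4]{GLS}. The relations
$$
z_0z_2 = t^2z_1^2+s, \qquad z_1z_3 = s^2z_2^2+t
$$
also define a polynomial ring, by Theorem~\ref{Main4}. It has no grading in
which all cluster variables and coefficients are homogeneous of positive
degree, since this would require $\deg s > 2\deg t > 4\deg s$.


\end{document}
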